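\documentclass[10pt,leqno,oneside]{amsart}
\usepackage{amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\bm{F}}
\newcommand{\bn}{\bm{n}}
\newcommand{\be}{\bm{e}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\aud}{div}
\DeclareMathOperator*{\essup}{ess\,sup}

\begin{document}

\title[Sharp dependence on the filter]{Sharp dependence on the filter\\ in upwind filtered conservation laws}
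\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the non-local conservation laws $\pt u=\aud^\Phi\F(u)$ of Coclite, Karlsen and Risebro. We bound the $L^1$ distance between the solutions for two filters by the mean absolute value of an explicit L\'evy process. The bound holds for every Lipschitz flux, has constants independent of the dimension, and requires neither bounded filters nor finite moments. In the zero-filter limit it has the optimal order for every flux, filter and time. For monotone fluxes in one dimension it equals the worst-case error. For filters with a finite first moment we find the exact asymptotic constant for every flux in every dimension, and with it the best constant in Kuznetsov's estimate for the semi-discrete Engquist--Osher scheme. Finally, for any two distinct bounded filters with finite first moments, we construct a flux for which the worst-case distance between the two models is of the order of the square root of the filter size.
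\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a non-local conservation law, the flux or a part of it is replaced by a spatial average. One then wants to know how the solution reacts to a change of the averaging kernel, and whether it approaches the entropy solution of the local equation when the kernel concentrates. Such convergence can fail \cite{CCS}. It holds for traffic models with suitable one-sided kernels \cite{CCMS}, for pair-interaction models \cite{DHL}, and, in the weak sense, for the split-velocity models of \cite{KP}.

Coclite, Karlsen and Risebro \cite{CKR} introduced the model
\begin{equation}\label{eq:model}
\pt u=\aud^\Phi\F(u),\qquad u(\cdot,0)=u_0,\qquad x\in\R^d,\ t>0,
\end{equation}
which admits non-monotone fluxes. The filter $\Phi$ is a non-increasing probability density on $(0,\infty)$. For $d=1$ the equation is
\[
\pt u=\px\int_0^\infty\Phi(r)\bigl(f^+(u(x+r,t))+f^-(u(x-r,t))\bigr)\,dr,
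\]
where $f^\pm$ are the increasing and decreasing parts of the flux. Their main result \cite[Theorem 3.4]{CKR} states that the solutions $u,v$ for the filters $\Phi,\Psi$ satisfy
\begin{equation}\label{eq:old}
\norm{u(t)-v(t)}_1\le\norm{u_0-v_0}_1+C\Bigl(t\int_0^\infty r\abs{\Phi-\Psi}\,dr\Bigr)^{1/2},
\end{equation}
with $C$ depending on $d$, $\F$ and the variation of the data. For $\Phi_\alpha(r)=\alpha^{-1}\Phi(r/\alpha)$, with $\Phi$ bounded and of finite first moment, they deduce convergence to the entropy solution of $\pt u=\aud\F(u)$ at the rate $\sqrt{\alpha t}$.

The closest general theory is that of Alibaud, Cifani and Jakobsen \cite{ACJ} for degenerate equations with L\'evy diffusion. It contains \eqref{eq:model} when $d=1$ and the flux is monotone, and in that case it gives zero-filter upper bounds of the correct order, also for heavy tails. It compares two L\'evy measures through a weighted total variation of their difference. Both works rely on Kuznetsov's method \cite{Ku}. For monotone difference schemes, Kuznetsov's exponent $\frac12$ is known to be optimal \cite{TT,Sa}, but we are not aware of any determination of the best constant for a nonlinear flux.

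In this paper we study the best constant itself. With $S^\Phi_t$ denoting the solution operator of \eqref{eq:model}, set
\begin{equation}\label{eq:E}
E_t(\Phi,\Psi)=\sup_{u_0}\frac{\norm{S^\Phi_tu_0-S^\Psi_tu_0}_1}{\abs{u_0}_{BV}},
\end{equation}
the supremum being over bounded non-constant data of finite variation. Let $a_\Phi$ be the inverse function of $\Phi$. Let $Y$ be the centered L\'evy process that makes jumps of size $a_\Psi(\lambda)-a_\Phi(\lambda)$ at rate $d\lambda$, and put $\D_\tau(\Phi,\Psi)=\E\abs{Y_\tau}$. If $L$ is the Lipschitz constant of $\F$, our stability estimates are
\begin{equation}\label{eq:new}
E_t\le\D_{2Lt},\qquad E_t\le\sqrt{Lt}\,\norm{a_\Phi-a_\Psi}_2\le2\sqrt{Lt\,W_1(\Phi,\Psi)},
\end{equation}
where $W_1$ is the Wasserstein distance. They imply \eqref{eq:old} with $C=\sqrt{2L}\abs{u_0}_{BV}$, and they can be much stronger. For example, for the exponential filter they replace $\sqrt{\abs{\alpha-\beta}}$ by $|\sqrt\alpha-\sqrt\beta|$. The first bound is finite for all filters and tends to zero under weak convergence.

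The choice $\Psi=\delta_0$ corresponds to the local equation. For \emph{every} flux, filter and time we prove
\[
d^{-1/2}\,\D_{Lt}(\Phi,\delta_0)\le E_t(\Phi,\delta_0)\le2\,\D_{Lt}(\Phi,\delta_0).
\]
If $d=1$ and the flux is monotone, then $E_t(\Phi,\delta_0)=\D_{Lt}(\Phi,\delta_0)$, so that linear advection of a step is exactly the worst case. For general fluxes and dimensions,
\[
\lim_{\alpha\to0}\frac{E_t(\Phi_\alpha,\delta_0)}{\sqrt{\alpha t}}=2\Bigl(\frac{\Lambda}{\pi}\int_0^\infty r\Phi(r)\,dr\Bigr)^{1/2},
\]
where $\Lambda\le L$ is the explicit constant \eqref{eq:Lambda}. We also show that the order $\sqrt\alpha$ cannot be improved between any two distinct filters of the class used in \cite{CKR}, however many moments they share.

Two natural strengthenings turn out to be false. The identity $E_t=\D_{Lt}$ fails for some non-monotone fluxes, and $\D_{Lt}$ is not a lower bound for $E_t$, up to a universal constant, over all pairs of filters. We do not determine the exact value of $E_t$ in these two situations.

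Our proof uses neither \eqref{eq:old} nor doubling of variables. We join the two filters by a path, differentiate the solution along it, and represent the derivative by a martingale. The nonlinearity enters only through the jump rates of this martingale, and convexity shows that the fastest rates are the worst. Several ingredients have precedents. Differentiation along a path of solutions is used for $L^1$ stability in \cite{BB}. The spatial derivative of a solution is represented by a stochastic process in \cite{Jo}, and the linear upwind scheme is analyzed through a Markov chain in \cite{DL}. Optimal couplings of L\'evy measures are used for viscosity solutions in \cite{GMS}.

The paper has the following plan. Section \ref{sec:op} rewrites the operator $\aud^\Phi$ and introduces $\D_\tau$. The stability theorem is proved in Section \ref{sec:main}, and the zero-filter limit is the subject of Section \ref{sec:zero}. Section \ref{sec:ex} contains examples, including numerical schemes. Section \ref{sec:pairs} examines sharpness for two non-local models.

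\section{The upwind divergence and a distance between filters}\label{sec:op}

We write $s_\pm=\max\{\pm s,0\}$. The flux $\F:\R\to\R^d$ is Lipschitz, with $L=\essup\abs{\F'}>0$. A locally Lipschitz flux, with data confined to a compact interval, is covered by making $\F$ constant on each side of that interval.

As in \cite{CKR}, $w$ is a non-negative measure on $S^{d-1}$ with $\int\bn\otimes\bn\,dw=I$. Let $\omega(B)=w(B)+w(-B)$, which has total mass $2d$. For $\bv\in\R^d$ and a unit vector $\be$, symmetry and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:w}
\int(\bv\cdot\bn)_+\,\bn\,d\omega=\bv,\qquad
\int(\bv\cdot\bn)_+\abs{\be\cdot\bn}\,d\omega=\int\abs{\bv\cdot\bn}\abs{\be\cdot\bn}\,dw\le\abs{\bv}.
\end{equation}
Set $f_{\bn}(u)=\int_0^u(\F'(\xi)\cdot\bn)_+\,d\xi$ and
\begin{equation}\label{eq:Lambda}
\Lambda=\essup_\xi\,\max_{\abs{\be}=1}\int(\F'(\xi)\cdot\bn)_+(\be\cdot\bn)^2\,d\omega.
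\end{equation}
Then $0<\Lambda\le L$, and $\Lambda=L$ if $d=1$.

A \emph{filter} is a probability measure $\Phi$ on $[0,\infty)$ with a non-increasing density $\Phi(r)$ on $(0,\infty)$. An atom at the origin is allowed. The filter is \emph{regular} if it has no atom and its density is bounded. Its \emph{inverse} is
\[
a_\Phi(\lambda)=\abs{\{r>0:\Phi(r)>\lambda\}},\qquad\lambda>0.
\]
Every non-increasing $a\ge0$ with $\int a\le1$ agrees a.e.\ with the inverse of exactly one filter. The filter is regular when $\int a=1$ and $a$ has bounded support. Note that $a_\Phi(\lambda)\le1/\lambda$, $a_{\delta_0}=0$, and
\[
\norm{a_\Phi}_2^2=2m_\Phi,\qquad m_\Phi:=\int_0^\infty r\Phi(r)\,dr.
\]
On $(0,\infty)$ the measure $-\Phi'$ is the image of Lebesgue measure under $a_\Phi$. For a regular filter, the operator of \cite{CKR} is therefore
\begin{equation}\label{eq:op}
\aud^\Phi\F(u)(x)=\int_{S^{d-1}}\int_0^\infty\bigl[f_{\bn}(u(x+a_\Phi(\lambda)\bn))-f_{\bn}(u(x))\bigr]\,d\lambda\,d\omega(\bn).
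\end{equation}
We approximate an arbitrary filter by the regular filters $\Phi^k$ with inverses
\begin{equation}\label{eq:approx}
a_{\Phi^k}=\Bigl(a_\Phi+\frac1k\Bigl(1-\int_0^ka_\Phi\Bigr)\Bigr)\chi_{(0,k)},\qquad\text{so that}\quad\norm{a_{\Phi^k}-a_\Phi}_2^2\le\frac2k.
\end{equation}
If $\Phi$ is regular, then $\Phi^k=\Phi$ for large $k$.

Let $\widetilde N$ be a compensated Poisson random measure on $(0,\infty)^2$ with Lebesgue intensity. For $y\in L^1(0,\infty)$ put $Y_\tau[y]=\int_0^\tau\!\int_0^\infty y(\lambda)\,\widetilde N(dt,d\lambda)$, and define
\[
\D_\tau(\Phi,\Psi)=\E\abs{Y_\tau[a_\Psi-a_\Phi]}.
\]
This can be computed from the formulas
\begin{equation}\label{eq:fourier}
\E\abs{Z}=\frac2\pi\int_0^\infty\frac{1-\operatorname{Re}\E e^{ikZ}}{k^2}\,dk,\qquad
\E e^{ikY_\tau[y]}=\exp\Bigl(\tau\int(e^{iky}-1-iky)\,d\lambda\Bigr).
\end{equation}
The process $Y[y]$ is linear in $y$, has centered, stationary and independent increments, and satisfies
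\begin{equation}\label{eq:Ybound}
\E\abs{Y_\tau[y]}\le\min\{2\tau\norm{y}_1,\sqrt\tau\norm{y}_2\}.
\end{equation}
Hence $\D_\tau$ obeys the triangle inequality, and it is continuous, non-decreasing and subadditive in $\tau$. We let $W_1(\Phi,\Psi)$ be the supremum of $\int g\,d(\Psi-\Phi)$ over bounded $1$-Lipschitz functions $g$.

\begin{lemma}\label{lem:dist}
Let $y=a_\Psi-a_\Phi$. Then
\[
\norm{y}_2^2\le2\int_0^\infty r\abs{\Phi-\Psi}\,dr,\qquad\norm{y}_2^2\le4W_1(\Phi,\Psi).
\]
If filters $\Phi_j$ converge weakly to $\Phi$ as probability measures, then $\D_\tau(\Phi_j,\Phi)\to0$.
\end{lemma}

The second inequality is a version for L\'evy measures of Rio's inequality between Wasserstein and Zolotarev distances; see \cite{BoBo}.

\begin{proof}
Write $a=a_\Phi$ and $b=a_\Psi$. Integrating $2r$ over the region between the two graphs gives $2\int r\abs{\Phi-\Psi}\,dr=\int\abs{a^2-b^2}\,d\lambda\ge\norm{y}_2^2$.

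Let $c=(a+b)/2$. By monotonicity, $\abs{y(\lambda)-y(\lambda')}\le2\abs{c(\lambda)-c(\lambda')}$, and also $\abs y\le2c$. Thus $y=2g(c)$ for a $1$-Lipschitz function $g$ with $g(0)=0$. Between $a(\lambda)$ and $b(\lambda)$ the function $g$ has the sign of $y(\lambda)$, and
\[
\int_a^bg(r)\,dr\ge y\,g(c)-\frac{y^2}4=\frac{y^2}4.
\]
If $g_R$ is the truncation of $g$ at $\pm R$, then $\int_0^\infty\!\int_a^bg_R\,dr\,d\lambda=\int g_R\,d(\Psi-\Phi)\le W_1$. Monotone convergence gives the second inequality.

Under weak convergence, the convex functions $r\mapsto\Phi_j((r,\infty))$ converge on $(0,\infty)$. Hence the densities converge a.e., and so do the inverses. On $(\eps,\infty)$ the inverses converge in $L^2$, since they are bounded by $1/\lambda$. Moreover, $\int_0^\eps a_{\Phi_j}\le R\eps+\Phi_j((R,\infty))$, which is uniformly small for $R$ large and then $\eps$ small. Apply \eqref{eq:Ybound} to the two parts.
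\end{proof}

\section{Continuous dependence on the filter}\label{sec:main}

Let $\mathcal X$ be the set of $u_0\in L^\infty(\R^d)$ with $\abs{u_0}_{BV}=\abs{Du_0}(\R^d)<\infty$. We first recall the basic theory from \cite[Section 3]{CKR}, with a short proof.

\begin{proposition}\label{prop:basic}
For a regular filter $\Phi$ and $u_0\in L^\infty$, problem \eqref{eq:model} has a unique solution $S_t^\Phi u_0$ in $C^1([0,\infty);L^\infty)$. It depends continuously in $L^\infty$ on the family $(f_{\bn})$, under locally uniform convergence with bounded Lipschitz constants. Any two solutions satisfy
\begin{equation}\label{eq:kato}
\pt(u-v)_+\le\iint\bigl[\gamma_{\bn}(x+a_\Phi\bn)-\gamma_{\bn}(x)\bigr]\,d\lambda\,d\omega,\qquad\gamma_{\bn}=(f_{\bn}(u)-f_{\bn}(v))_+.
\end{equation}
The map $S^\Phi_t$ preserves order, is an $L^1$ contraction, and does not increase $\abs{\cdot}_{BV}$. Furthermore, $\norm{S_t^\Phi u_0-u_0}_1\le2dLt\abs{u_0}_{BV}$.
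\end{proposition}

\begin{proof}
The operator \eqref{eq:op} is Lipschitz with respect to both the $L^\infty$ and the $L^1$ distance. Picard iteration and Gronwall's inequality give existence, uniqueness and continuity in $(f_{\bn})$, and show that $u-v\in L^1$ whenever $u_0-v_0\in L^1$. Multiplying the equation for $u-v$ by $\chi_{\{u>v\}}$ gives \eqref{eq:kato}, because $f_{\bn}$ is non-decreasing. Order preservation follows from \eqref{eq:kato} and Gronwall's inequality in $L^\infty$, and contraction follows by integration. Translation invariance gives the $BV$ bound. The last bound then follows from \eqref{eq:op} and $\int a_\Phi=1$.
\end{proof}

Our main stability result concerns the quantity $E_t$ in \eqref{eq:E}.

\begin{theorem}\label{thm:main}
For every filter $\Phi$ and every $u_0\in\mathcal X$, the functions $S_t^{\Phi^k}u_0-u_0$ converge in $C([0,T];L^1)$ for all $T$. The resulting operators $S^\Phi_t$ on $\mathcal X$ preserve order, are $L^1$ contractions, and do not increase $\abs{\cdot}_{BV}$. The function $S_t^{\delta_0}u_0$ is the entropy solution of $\pt u=\aud\F(u)$. Let $\Phi,\Psi$ be any two filters and $y=a_\Psi-a_\Phi$.
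\begin{itemize}
\item[\bf a] For all $t>0$,
\begin{equation}\label{eq:a}
E_t(\Phi,\Psi)\le\D_{2Lt}(\Phi,\Psi).
\end{equation}
If $d=1$ and $\F$ is monotone, then
\begin{equation}\label{eq:amono}
E_t(\Phi,\Psi)\le\D_{Lt}(\Phi,\Psi).
\end{equation}
\item[\bf b] For all $t>0$,
\begin{equation}\label{eq:b}
E_t(\Phi,\Psi)\le\sqrt{\Lambda t}\,\norm{y}_2.
\end{equation}
\item[\bf c] We have
\begin{equation}\label{eq:c}
\limsup_{t\to\infty}\frac{E_t(\Phi,\Psi)}{\sqrt t}\le\sqrt{\frac{2\Lambda}\pi}\,\norm{y}_2.
\end{equation}
\end{itemize}
\end{theorem}

By contraction, these bounds extend to different data:
\[
\norm{S^\Phi_tu_0-S^\Psi_tv_0}_1\le\norm{u_0-v_0}_1+E_t(\Phi,\Psi)\min\{\abs{u_0}_{BV},\abs{v_0}_{BV}\}.
\]
Together with Lemma \ref{lem:dist}, the theorem yields \eqref{eq:old} and \eqref{eq:new}. It also shows that $\Phi\mapsto S^\Phi_t$ is the unique extension from regular filters that is continuous under weak convergence.

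Until the last step of the proof, $\Phi$ and $\Psi$ are regular. We may assume that $\F$ is smooth with bounded $\F''$, and that $u_0$ is smooth with $\nabla u_0\in L^1\cap L^\infty$. Indeed, mollification preserves monotonicity and does not increase $L$, $\Lambda$ or $\abs{u_0}_{BV}$. The finite-time estimates below pass to the limit by Proposition \ref{prop:basic} and Fatou's lemma.

Let $a_s=a_\Phi+sy$ for $0\le s\le1$. Each $a_s$ is the inverse of a regular filter, and vanishes beyond $\lambda_*=\max\{\Phi(0+),\Psi(0+)\}$. All $\lambda$-integrals are now taken over $(0,\lambda_*)$. Since both filters have unit mass,
\begin{equation}\label{eq:mean}
\int y\,d\lambda=0.
\end{equation}
Denote by $U(x,t,s)$ the solution with inverse $a_s$ and data $u_0$, and put $c_{\bn}=(\F'(U)\cdot\bn)_+$. All three parts of the theorem rest on the next formula.

\begin{lemma}\label{lem:rep}
Fix $s$. Let $(X_t,\bZ_t)$ be the Markov process in $\R^d\times\R^d$ that starts at $(x,0)$ and jumps by $(-a_s(\lambda)\bn,\,y(\lambda)\bn)$ with intensity $c_{\bn}(X_{t-},t)\,d\lambda\,d\omega(\bn)$. Then, for every bounded Borel function $\varphi$,
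\begin{equation}\label{eq:rep}
\int\varphi(x)\,\partial_sU(x,T,s)\,dx=\int\E_x\bigl[\varphi(X_T)\bZ_T\bigr]\cdot\nabla u_0(x)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
The functions $f_{\bn}'$ are uniformly bounded and uniformly Lipschitz, and $y\in L^1$. Hence \eqref{eq:op}, with $a_s$ in place of $a_\Phi$, is a locally Lipschitz map of linear growth on $C^1_b(\R^d\times[0,1])$. Thus $U$ is $C^1$ in $(x,s)$. With $x'=x+a_s(\lambda)\bn$, the derivatives $p=\partial_sU$ and $\bq=\nabla U$ solve
\begin{align*}
\pt p(x)&=\iint\Bigl\{c_{\bn}(x')\bigl(p(x')+y(\lambda)\,\bn\cdot\bq(x')\bigr)-c_{\bn}(x)p(x)\Bigr\}\,d\lambda\,d\omega,\\
\pt\bq(x)&=\iint\Bigl\{c_{\bn}(x')\bq(x')-c_{\bn}(x)\bq(x)\Bigr\}\,d\lambda\,d\omega,
\end{align*}
with data $(0,\nabla u_0)$. Regard $c_{\bn}$ as given. This linear system has a bounded generator on $L^\infty$, on $L^1$ and on finite measures. Its Picard series converges in all three spaces, so $(p,\bq)$ is integrable and is the only solution in finite measures.

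Define finite measures $\tilde p(t)$ and $\tilde\bq(t)$ by
\[
\langle\tilde p(t),\varphi\rangle=\int\E_x[\varphi(X_t)\bZ_t]\cdot\nabla u_0\,dx,\qquad
\langle\tilde\bq(t),\varphi\rangle=\int\E_x[\varphi(X_t)]\,\nabla u_0\,dx.
\]
The jump rates are bounded and the jumps of $\bZ$ are integrable, so Dynkin's formula applies to $\varphi(X)\bZ$. It gives
\[
\frac d{dt}\langle\tilde p,\varphi\rangle=\iint\Bigl\{\bigl\langle c_{\bn}(\tilde p+y\,\bn\cdot\tilde\bq),\varphi(\cdot-a_s\bn)\bigr\rangle-\langle c_{\bn}\tilde p,\varphi\rangle\Bigr\}\,d\lambda\,d\omega,
\]
which is the first equation of the system. Applied to $\varphi(X)$, it gives the second. The initial data agree, and hence $\tilde p=p$.
\end{proof}

Since $S_T^\Psi u_0-S_T^\Phi u_0=\int_0^1\partial_sU\,ds$, the lemma implies
\begin{equation}\label{eq:reduce}
\norm{S^\Psi_Tu_0-S^\Phi_Tu_0}_1\le\abs{u_0}_{BV}\sup_{s,\,x,\,\abs{\be}=1}\E_x\abs{z_T},\qquad z_t:=\be\cdot\bZ_t.
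\end{equation}
The rates do not depend on $\lambda$, so $z$ is a martingale by \eqref{eq:mean}. For a Lipschitz function $V$ on $\R$ define
\[
\mathcal L_\theta V(z)=\int\bigl[V(z+\theta y(\lambda))-V(z)\bigr]\,d\lambda.
\]
If $V=V(z,t)$ is also $C^1$ in $t$, then the drift of $V(z_t,t)$ is
\begin{equation}\label{eq:drift}
\pt V+\int c_{\bn}(X_t,t)\,\mathcal L_{\be\cdot\bn}V\,d\omega(\bn).
\end{equation}

\begin{proof}[Proof of \eqref{eq:a} and \eqref{eq:amono}]
Let $V$ be convex. Then $\theta\mapsto\mathcal L_\theta V$ is convex and vanishes at $\theta=0$. It is non-negative by \eqref{eq:mean} and Jensen's inequality. Therefore $\mathcal L_\theta V\le\abs\theta(\mathcal L_1+\mathcal L_{-1})V$ for $\abs\theta\le1$, and \eqref{eq:w} gives
\[
\int c_{\bn}\,\mathcal L_{\be\cdot\bn}V\,d\omega\le L(\mathcal L_1+\mathcal L_{-1})V.
\]
By \eqref{eq:mean}, $Y=Y[y]$ is the compound Poisson process with generator $\mathcal L_1$. Let $Y'$ be an independent copy, and take
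\[
V(z,t)=\E\bigl|z+Y_{L(T-t)}-Y'_{L(T-t)}\bigr|.
\]
This function is convex in $z$ and solves $\pt V+L(\mathcal L_1+\mathcal L_{-1})V=0$. Hence \eqref{eq:drift} is non-positive, and
\[
\E\abs{z_T}\le V(0,0)=\E\abs{Y_{LT}-Y'_{LT}}\le\E\abs{Y_{LT}+Y'_{LT}}=\D_{2LT}.
\]
The second inequality follows from \eqref{eq:fourier}, because $\abs{\zeta}^2\ge\operatorname{Re}\zeta^2$ for complex $\zeta$. With \eqref{eq:reduce} this proves \eqref{eq:a}.

If $d=1$ and $\F$ is monotone, only one direction $\bn$ has a non-zero rate. As $\abs{z_T}$ does not depend on the sign of $\be$, we may take $\be=\bn$. The integral in \eqref{eq:drift} is then at most $L\mathcal L_1V$, and the choice $V(z,t)=\E|z+Y_{L(T-t)}|$ proves \eqref{eq:amono}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:b} and \eqref{eq:c}]
We may assume $0<\sigma:=\norm y_2<\infty$. The martingale $z$ satisfies
\[
\E z_T^2=\sigma^2\,\E\int_0^T\!\!\int c_{\bn}(X_t,t)(\be\cdot\bn)^2\,d\omega\,dt\le\sigma^2\Lambda T,
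\]
which gives \eqref{eq:b}.

For \eqref{eq:c}, fix $\eps>0$, let $G$ be a standard normal variable, and take
\[
V(z,t)=\E\bigl|z+\sigma\sqrt{\Lambda((1+\eps)T-t)}\,G\bigr|.
\]
For $t\le T$ we have $V\ge\abs z$, $\pt V+\frac12\sigma^2\Lambda V_{zz}=0$, $0\le V_{zz}\le CT^{-1/2}$ and $\abs{V_{zzz}}\le CT^{-1}$, with $C=C(\eps,\sigma,\Lambda)$. Taylor's formula and \eqref{eq:mean} give, for $\abs\theta\le1$,
\[
\mathcal L_\theta V\le\theta^2\bigl(\tfrac12\sigma^2V_{zz}+CT^{-1/2}\rho(T)\bigr),\qquad\rho(T)=\int y^2\min\{1,\abs y/\sqrt T\}\,d\lambda.
\]
Inserting this in \eqref{eq:drift}, we find
\[
\E\abs{z_T}\le\sigma\sqrt{2\Lambda(1+\eps)T/\pi}+C\Lambda\sqrt T\rho(T).
\]
This estimate is uniform in the mollifications, and $\rho(T)\to0$ by dominated convergence. Let $T\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
By \eqref{eq:b} and \eqref{eq:approx}, the sequence $S_t^{\Phi^k}u_0-u_0$ is Cauchy in $C([0,T];L^1)$, and the limit satisfies
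\begin{equation}\label{eq:unif}
E_t(\Phi^k,\Phi)\le\sqrt{2Lt/k}.
\end{equation}
Order preservation, contraction and the $BV$ bound pass to the limit. So do parts {\bf a}, {\bf b} and {\bf c}, by \eqref{eq:approx}, \eqref{eq:Ybound} and \eqref{eq:unif}.

For $\Phi=\delta_0$ we have $a_{\Phi^k}=k^{-1}\chi_{(0,k)}$. Apply \eqref{eq:kato} to $u^k=S_t^{\Phi^k}u_0$ and a constant $\xi$, in both orders. For test functions $\varphi\ge0$ this yields
\[
\iint\Bigl\{|u^k-\xi|\,\pt\varphi+\int|f_{\bn}(u^k)-f_{\bn}(\xi)|\,k\bigl(\varphi(x-\bn/k,t)-\varphi(x,t)\bigr)\,d\omega\Bigr\}\,dx\,dt\ge0.
\]
By \eqref{eq:w}, $\int\abs{f_{\bn}(u)-f_{\bn}(\xi)}\bn\,d\omega=\operatorname{sign}(u-\xi)(\F(u)-\F(\xi))$. Letting $k\to\infty$ gives Kru\v zkov's inequalities \cite{Kr}. The initial value is attained in $L^1$ by the last bound of Proposition \ref{prop:basic}.
\end{proof}

\begin{remark}\label{rem:flux}
Suppose that $\F_j'\to\F'$ in $L^1_{\mathrm{loc}}$, with bounded Lipschitz constants. Then the corresponding solutions converge in $L^1_{\mathrm{loc}}$, for every filter. This follows from Proposition \ref{prop:basic} for $\Phi^k$, and from \eqref{eq:unif} in general.
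\end{remark}

\section{The error in the zero filter limit}\label{sec:zero}

We abbreviate $E_t(\Phi)=E_t(\Phi,\delta_0)$ and $\D_\tau(\Phi)=\D_\tau(\Phi,\delta_0)$. Let $\Phi_\alpha$ be the image of $\Phi$ under $r\mapsto\alpha r$. Rescaling $x$ and $t$ shows that
\begin{equation}\label{eq:scale}
E_t(\Phi_\alpha,\Psi_\alpha)=\alpha E_{t/\alpha}(\Phi,\Psi),\qquad\D_\tau(\Phi_\alpha,\Psi_\alpha)=\alpha\D_{\tau/\alpha}(\Phi,\Psi).
\end{equation}
The lower bounds in the next theorem hold for each individual flux, including strictly convex ones. The data that approach the supremum in \eqref{eq:E} may depend on $\Phi$ and $t$.

\begin{theorem}\label{thm:zero}
Let $\F$ be any Lipschitz flux, $\Phi$ any filter, and $t>0$.
\begin{itemize}
\item[\bf a] We have $d^{-1/2}\D_{Lt}(\Phi)\le E_t(\Phi)\le\D_{2Lt}(\Phi)\le2\D_{Lt}(\Phi)$. In particular, $E_t(\Phi_\alpha)\to0$ as $\alpha\to0$.
\item[\bf b] If $d=1$ and $\F$ is monotone, then $E_t(\Phi)=\D_{Lt}(\Phi)$.
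\item[\bf c] We have $E_t(\Phi_\alpha)\le\sqrt{2\Lambda m_\Phi\alpha t}$ and
\[
\lim_{\alpha\to0}\frac{E_t(\Phi_\alpha)}{\sqrt{\alpha t}}=2\sqrt{\frac{\Lambda m_\Phi}\pi}\in[0,\infty].
\]
Thus the rate $\sqrt\alpha$ holds if and only if $m_\Phi<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
The upper bounds and the convergence follow from Theorem \ref{thm:main}, Lemma \ref{lem:dist} and \eqref{eq:scale}. We prove the lower bounds.

Consider first the linear flux $\bv u$. Let $\bY_t$ be the compensated sum of the jumps $a_\Phi(\lambda)\bn$ that occur up to time $t$ with intensity $(\bv\cdot\bn)_+\,d\lambda\,d\omega$. Then
\[
S^\Phi_tu_0(x)=\E\,u_0(x+t\bv+\bY_t),\qquad S^{\delta_0}_tu_0(x)=u_0(x+t\bv).
\]
For regular filters this is the compound Poisson formula combined with \eqref{eq:w}. It extends to all filters by \eqref{eq:approx}. If $u_0=\chi_K$, the difference $u_0(x+\bY_t)-u_0(x)$ has a sign determined by $x$ alone, so the $L^1$ error equals $\E\abs{K\triangle(K-\bY_t)}$. Let $K$ be a box with side $R$ in a direction $\be$ and sides $R^2$ in the other directions. Dividing by its perimeter and letting $R\to\infty$, we obtain from Fatou's lemma
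\begin{equation}\label{eq:lower}
E_t(\Phi)\ge\E\abs{\be\cdot\bY_t}.
\end{equation}

Now let $\F$ be general, let $\xi$ be a Lebesgue point of $\F'$, and put $\bv=\F'(\xi)$. The solution with data $\xi+\eps\chi_K$ is $\xi+\eps u^\eps$, where $u^\eps$ has data $\chi_K$ and flux $\eps^{-1}(\F(\xi+\eps\,\cdot)-\F(\xi))$. The derivatives of these fluxes tend to $\bv$ in $L^1_{\mathrm{loc}}$. By Remark \ref{rem:flux} and Fatou's lemma, \eqref{eq:lower} holds for $\F$, for every such $\bv$ and every $\be$.

Take $\bv\neq0$ and $\be=\bv/\abs{\bv}$. The number $\kappa=\int(\be\cdot\bn)_+\,d\omega=\int\abs{\be\cdot\bn}\,dw$ lies in $[1,\sqrt d]$. The times and labels $\lambda$ of the jumps form a Poisson process of intensity $\kappa\abs{\bv}$. Their directions are independent of these, and $\be\cdot\bn$ has mean $1/\kappa$. Conditioning on the times and labels and using Jensen's inequality, we get
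\[
\E\abs{\be\cdot\bY_t}\ge\kappa^{-1}\D_{\kappa\abs{\bv}t}(\Phi)\ge d^{-1/2}\D_{\abs{\bv}t}(\Phi).
\]
Letting $\abs{\bv}\to L$ proves {\bf a} and {\bf b}.

If $m_\Phi<\infty$, then $\be\cdot\bY_t$ is a centered L\'evy process of variance $2m_\Phi t\int(\bv\cdot\bn)_+(\be\cdot\bn)^2\,d\omega$. The central limit theorem and uniform integrability give the limit of $t^{-1/2}\E\abs{\be\cdot\bY_t}$. Optimizing over $\xi$ and $\be$ in \eqref{eq:lower}, we find $\liminf_{t\to\infty}t^{-1/2}E_t(\Phi)\ge2\sqrt{\Lambda m_\Phi/\pi}$. If $m_\Phi=\infty$, we first discard the jumps with $a_\Phi>R$. They form an independent centered summand, so this does not increase $\E\abs{\be\cdot\bY_t}$. We then let $R\to\infty$. Part {\bf c} now follows from \eqref{eq:scale}.
\end{proof}

\begin{remark}
By contraction, $S^\Phi_t$ extends to $u_0\in L^1\cap L^\infty$. Mollifying $u_0$ at the scale $h=\D_{2Lt}(\Phi,\Psi)$ gives $\norm{S^\Phi_tu_0-S^\Psi_tu_0}_1\le C_d\sup_{\abs z\le h}\norm{u_0(\cdot+z)-u_0}_1$.
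\end{remark}

\section{Examples and consequences for numerical schemes}\label{sec:ex}

\subsection{The Engquist--Osher scheme}
Let $\Phi=\chi_{[0,1]}$. Then $\D_\tau(\Phi_\alpha)$ is $\alpha$ times the mean absolute deviation of a Poisson variable of mean $\tau/\alpha$, that is,
\[
\D_\tau(\Phi_\alpha)=2\tau e^{-\tau/\alpha}\frac{(\tau/\alpha)^j}{j!},\qquad j=\lfloor\tau/\alpha\rfloor.
\]
Let $w$ give mass $\frac12$ to each of the $2d$ coordinate directions, so that $\Lambda=\max_i\norm{F_i'}_\infty$. If $u_0$ is replaced by its averages over the cubes of a grid of width $\alpha$, then \eqref{eq:model} is the semi-discrete Engquist--Osher scheme \cite{EO}. The averaging changes the solution by $O(\alpha)\abs{u_0}_{BV}$ in $L^1$. By Theorem \ref{thm:zero}, the worst-case $L^1$ error of the scheme per unit of variation is
\[
(1+o(1))\sqrt{\frac{2\alpha t}{\pi}\max_i\norm{F_i'}_\infty}\qquad\text{as }\alpha\to0,
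\]
for every Lipschitz flux and in every dimension.

\subsection{A non-monotone flux can be worse than linear advection}
Let $d=1$, $\Phi=\chi_{[0,1]}$ and $t=L=1$, so that $\D_1(\Phi)=2/e$. Define $\F_j$ by $\F_j(0)=0$, with $\F_j'=-1$ on the first quarter of each interval $[i/j,(i+1)/j]$ and $\F_j'=1$ on the rest. Then $\F_j(u)\le u/2$, with equality at $0$ and $1$. The entropy solution with data $u_0=\chi_{(0,\infty)}$ is therefore $u_0(x+t/2)$.

As $j\to\infty$, the functions $f_{+1}$ and $f_{-1}$ converge uniformly to $3u/4$ and $u/4$. The filtered solutions at time $1$ thus converge to $\E u_0(x+N-N')$, where $N,N'$ are independent Poisson variables with means $\frac34$ and $\frac14$. Hence the lower limit of $E_1(\Phi)$ is at least
\[
\E\abs{N-N'-\tfrac12}=\sum_{k\ge0}(2k+1)\,\mathbb P(N'-N=k)\ge\frac1e\Bigl(\frac{19}{16}+\frac34+\frac5{32}\Bigr)>\frac2e.
\]
So monotonicity cannot be dropped from Theorem \ref{thm:zero}\,{\bf b}.

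\subsection{Changing the size or the quadrature}
For $\Phi(r)=e^{-r}$, the inverse of $\Phi_\alpha$ is $\alpha\bigl(\log\frac1{\alpha\lambda}\bigr)_+$. Its derivative in $\alpha$ has $L^2$ norm $\alpha^{-1/2}$, so \eqref{eq:b} gives
\[
E_t(\Phi_\alpha,\Phi_\beta)\le2\sqrt{\Lambda t}\,\bigl|\sqrt\alpha-\sqrt\beta\bigr|.
\]
This is the form of dependence found in \cite{CG} for degenerate parabolic equations. The integral in \eqref{eq:old} is here at least $\abs{\alpha-\beta}$.

Next let $\Phi$ be regular, and let $\Psi$ be obtained by averaging $\Phi$ over the intervals $[jh,(j+1)h)$. Then $\abs{a_\Psi-a_\Phi}\le h\,\chi_{(0,\Phi(0+))}$, and so
\[
E_t(\Phi,\Psi)\le h\sqrt{\Lambda\Phi(0+)\,t}.
\]
For a smooth filter, \eqref{eq:old} gives only $O(\sqrt h)$.

\subsection{Heavy tails}
Marcus and Rosi\'nski \cite{MR} proved that, for $y\neq0$, the quantity $\E\abs{Y_\tau[y]}$ is comparable, with universal constants, to the number $\ell$ determined by $\tau\int\min\{y^2/\ell^2,\abs y/\ell\}\,d\lambda=1$. Suppose that $\Phi(r)\asymp r^{-\gamma}$ for large $r$. Then $a_\Phi(\lambda)\asymp\lambda^{-1/\gamma}$ for small $\lambda$. Theorem \ref{thm:zero}\,{\bf a} gives, for every flux and as $\alpha/t\to0$,
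\[
E_t(\Phi_\alpha)\asymp
\begin{cases}
t^{1/\gamma}\alpha^{1-1/\gamma},&1<\gamma<2,\\
\sqrt{\alpha t\log(t/\alpha)},&\gamma=2.
\end{cases}
\]
In both cases the integral in \eqref{eq:old} diverges for $\Psi=\delta_0$.

\section{Two non-local models}\label{sec:pairs}

In this section $d=1$. Two filters with the same first moment have the same formal viscous approximation, and one might expect their solutions to be closer than $\sqrt\alpha$. For nonlinear fluxes this is false, whatever the two filters are.

\begin{theorem}\label{thm:pairs}
Let $\Phi\ne\Psi$ be regular filters with finite first moments. There is a non-decreasing Lipschitz flux for which $E_t(\Phi_\alpha,\Psi_\alpha)\asymp\sqrt{\alpha t}$ as $\alpha/t\to0$.
\end{theorem}

\begin{proof}
By \eqref{eq:b} and \eqref{eq:scale}, it suffices to show $\liminf_{T\to\infty}T^{-1/2}E_T(\Phi,\Psi)>0$.

\emph{Step 1: the flux.} Put $B_\Phi(\ell)=\int\Phi(r)\lfloor r/\ell\rfloor\,dr$, a continuous function of $\ell>0$. We claim that $B_\Phi\not\equiv B_\Psi$. Otherwise, let $h=\Phi-\Psi$. Multiplying $B_\Phi-B_\Psi$ by $\ell$ and letting $\ell\to0$ gives $\int rh\,dr=0$. Hence $\int h(r)\{r/\ell\}\,dr=0$ for all $\ell$, where $\{\cdot\}$ is the fractional part. For $0<z<1$ we have $\int_0^\infty\{r/\ell\}\ell^{z-1}\,d\ell=c(z)r^z$ with $0<c(z)<\infty$, and therefore $\int h(r)r^z\,dr=0$. Analytic continuation and uniqueness of the Mellin transform give $h=0$, a contradiction.

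After exchanging $\Phi$ and $\Psi$ if necessary, we can choose $\ell_1<\ell<\ell_2$ and $\eta\in(0,1)$ with $B_\Psi(\ell_2)\ge B_\Phi(\ell_1)+2\eta$. Let the flux $f$ vanish on $[0,1-\eta]$, be affine on $[1-\eta,1]$, and satisfy $f(u+1)=f(u)+1$. We work in the frame $u(x,t)=(S^\Phi_tu_0)(x-t)$, where the equation reads
\[
\pt u=\px G_\Phi[u],\qquad G_\Phi[u](x)=\int_0^\infty\Phi(r)f(u(x+r))\,dr-u(x).
\]

\emph{Step 2: steady states.} Consider the non-decreasing functions $V$ with $V(x+\ell_1)=V(x)+1$ and mean zero on $(0,\ell_1)$. They form a compact convex subset of $L^1(0,\ell_1)$. The map that sends $V$ to $\int\Phi(r)f(V(\cdot+r))\,dr$ minus its mean is a continuous self-map of this set. Schauder's theorem gives a fixed point $V_1$, so that $G_\Phi[V_1]\equiv A_1$ is constant. The function $V_1$ is Lipschitz, since $\Phi$ is regular.

If $V_1(x)=0$, then $f(V_1(x+r))\ge\lfloor r/\ell_1\rfloor$ for all $r > 0$. If $V_1(x)=-\eta$, the opposite inequality holds. Evaluating $G_\Phi[V_1]$ at two such points shows that $B_\Phi(\ell_1)\le A_1\le B_\Phi(\ell_1)+\eta$. In the same way we obtain $V_2$, with period $\ell_2$ and $G_\Psi[V_2]\equiv A_2\ge B_\Psi(\ell_2)$. Thus
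\[
A_2-A_1\ge\eta,\qquad\abs{V_i(x)-x/\ell_i}\le2.
\]

\emph{Step 3: the data.} Let $T=\eps R^2$ and $u_0(x)=\ell^{-1}\max\{-R,\min\{x,R\}\}$. Let $u$ and $v$ be the solutions for $\Phi$ and $\Psi$ in the moving frame. Since $u+1$ is also a solution, order preservation gives $0\le u(x+r,t)-u(x,t)\le r/\ell+1$ for $r>0$. Hence $\abs{G_\Phi[u]}\le C$, with $C$ independent of $R$ and $\eps$. Testing the equation against a mollifier of width $\sqrt T$ yields $\abs{u-u_0}\le C(1+\sqrt T)$ for $t\le T$. The same holds for $v$. Fix $\eps$ small. For large $R$, each of the functions $g=v-V_2$ and $g=V_1-u$ then satisfies
\begin{equation}\label{eq:sign}
\pm g>0\quad\text{for }R/4\le\pm x\le R,\ t\le T.
\end{equation}

\emph{Step 4: comparison of the fluxes.} Take $g=v-V_2$, let $\gamma=f(v)-f(V_2)$, and put $J_\pm=\int\Psi(r)\gamma_\pm(\cdot+r)\,dr-g_\pm$. The pointwise inequality \eqref{eq:kato} remains valid for solutions of linear growth, and gives $\pt g_\pm\le\px J_\pm$. Also, $J_+-J_-=G_\Psi[v]-A_2$.

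Let $\phi_1$, $\theta$ and $\phi_2$ increase linearly from $0$ to $1$ on $[-R/2,-R/4]$, $[0,1]$ and $[R/4,R/2]$, respectively, and be constant elsewhere. Then
\[
\frac d{dt}\int\bigl[g_+(\phi_1-\theta)+g_-(\theta-\phi_2)\bigr]\,dx\le\int\bigl[-J_+\phi_1'+(G_\Psi[v]-A_2)\theta'+J_-\phi_2'\bigr]\,dx.
\]
The integral on the left is non-negative, and at $t=0$ it is bounded independently of $R$. By \eqref{eq:sign}, $J_+\ge0$ on the support of $\phi_1'$. On the support of $\phi_2'$, \eqref{eq:sign} and the linear growth of $\gamma$ give $J_-\le C\int_{R/2}^\infty r\Psi\,dr=o(1)$. Integrating in time, and repeating the argument with $g=V_1-u$ and $\Phi$, we obtain
\[
\int_0^T\!\!\int G_\Psi[v]\,\theta'\,dx\,dt\ge A_2T-o(T),\qquad\int_0^T\!\!\int G_\Phi[u]\,\theta'\,dx\,dt\le A_1T+o(T).
\]
Both $u$ and $v$ tend to $-R/\ell$ as $x\to-\infty$, so the two fluxes have the same limit there. Consequently,
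\[
\norm{v(T)-u(T)}_1\ge\int(v-u)(T)\,(1-\theta)\,dx=\int_0^T\!\!\int(G_\Psi[v]-G_\Phi[u])\,\theta'\,dx\,dt\ge\eta T-o(T).
\]
Dividing by $\abs{u_0}_{BV}=2\ell^{-1}\sqrt{T/\eps}$ completes the proof.
\end{proof}

Theorem \ref{thm:pairs} shows that \eqref{eq:a} has the right growth in time for each such pair, with a constant that depends on the pair. We close by showing that this dependence cannot be removed.

\begin{proposition}\label{prop:nonuniform}
For every $\delta>0$ there are regular filters $\Phi\ne\Psi$ supported in $[0,1]$ such that $\limsup_{t\to\infty}E_t(\Phi,\Psi)/\D_{Lt}(\Phi,\Psi)\le\delta$ for every flux.
\end{proposition}

\begin{proof}
It suffices to obtain $C\sqrt\delta$ with a universal $C$. Choose a non-zero $y_0\in C_c^\infty(0.9,1.1)$ with zero integral and $\norm{\widehat y_0}_\infty\le\delta\norm{y_0}_2$. An even bump centered at $1$, multiplied by $\sum_{j\le N}\sin(k_j(\lambda-1))$ with $N$ large and widely separated $k_j$, will do. Let $a_\Phi=(1-\lambda/2)_+$, $y=\eps y_0$ and $a_\Psi=a_\Phi+y$, with $\eps$ small.

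We use Lemma \ref{lem:rep}, with $\lambda_*=2$. Jumps occur at a rate of at most $2L$. The label $\lambda$ of a jump is uniform on $(0,2)$, and is independent of the past and of the time and direction of that jump. The jump length $a_s(\lambda)$ has a density between $\frac12$ and $2$ on $(0,1)$. Let $h_s(r)\,dr$ be the image of $y\,d\lambda$ under $a_s$. It has zero integral and is supported in $[0.4,0.6]$. As $\eps\to0$, $h_s/\eps\to2y_0(2-2r)$ in $L^1$, uniformly in $s$. We may therefore assume that $\|\widehat h_s\|_\infty\le2\delta\norm y_2$.

By \eqref{eq:rep}, we must bound $\E_x[\varphi(X_T)\bZ_T]$ for $\abs\varphi\le1$. Put $\psi(x,t)=\E[\varphi(X_T)\mid X_t=x]$ and $M_t=\psi(X_t,t)$. Let $T_k$ be the jump times, and let $\Delta_k$ denote the jump at $T_k$, taken to be zero if $T_k>T$. Since $M$ and $\bZ$ are martingales of finite variation,
\[
\E[\varphi(X_T)\bZ_T]=\E\sum_k\Delta_kM\,\Delta_k\bZ,\qquad\E\sum_k(\Delta_kM)^2\le1.
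\]
Call the $k$th jump \emph{slow} if $k=1$ or $T_k-T_{k-1}>1/(\delta L)$, and \emph{fast} otherwise. There are at most $1+\delta LT$ slow jumps, and being slow is independent of the label. By the Cauchy--Schwarz inequality, the slow jumps contribute at most $\norm y_2(1+\delta LT)^{1/2}$.

For $k\ge2$, let $\mathcal G_k$ record the history up to $T_{k-1}$, except for the label of jump $k-1$. Given $\mathcal G_k$, the point $X_{T_{k-1}}$ has a density of at most $2$ on a unit interval. On the event that the $k$th jump is fast, has direction $n=\pm1$ and occurs before $T$, the pair $(X_{T_k-},T_k)$ therefore has a conditional density $\rho_n\le4L$. This density is supported in the product of that unit interval and a time interval of length $1/(\delta L)$.

Cut the unit interval into ten equal intervals $I$. Let $I'=I-n[0.4,0.6]$, which lies in $x-n(0,1)$ for all $x\in I$. For fixed $t$, let $\bar\psi$ be the mean of $\psi$ over $I'$ and let $\mu=\int_I\rho_n\,dx$. Using $\int h_s=0$ and Plancherel's theorem for the first line, and the minimizing property of the mean for the second, we get
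\begin{align*}
\Bigl|\int_I\rho_n\int h_s(r)\psi(x-nr,t)\,dr\,dx\Bigr|&\le\|\widehat h_s\|_\infty\sqrt{4L\mu}\;\|\psi-\bar\psi\|_{L^2(I')},\\
\mu\,\|\psi-\bar\psi\|^2_{L^2(I')}&\le\int_I\rho_n\int_0^1\bigl(\psi(x-nr,t)-\psi(x,t)\bigr)^2\,dr\,dx.
\end{align*}
Sum over $n$ and $I$, integrate in $t$, and apply the Cauchy--Schwarz inequality. This gives
\[
\bigl|\E[\Delta_kM\,\Delta_k\bZ\,\chi_{\{k\text{ fast}\}}\mid\mathcal G_k]\bigr|\le C\sqrt\delta\,\norm y_2\,\E[(\Delta_kM)^2\mid\mathcal G_k]^{1/2}\,\chi_{\{T_{k-1}\le T\}}.
\]
The expected number of jumps is at most $2LT$. One more application of the Cauchy--Schwarz inequality bounds the contribution of the fast jumps by $C\norm y_2\sqrt{\delta LT}$. Thus
\[
E_T(\Phi,\Psi)\le C\norm y_2(1+\delta LT)^{1/2},
\]
first for smooth fluxes and data, and then in general by mollification. On the other hand, $\D_{LT}(\Phi,\Psi)\sim\sqrt{2LT/\pi}\,\norm y_2$ by the central limit theorem.
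\end{proof}

\end{document}
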